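\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\mathfrak e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

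\title[Individual traces of cycle integrals]{Individual traces of cycle integrals of meromorphic modular forms and coefficients of harmonic Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfes-Neumann, Bringmann, Males, and Schwagenscheidt expressed special linear combinations of traces of cycle integrals of certain meromorphic modular forms through coefficients of harmonic Maass forms. We prove such a formula for every single trace. For most CM points we show that the whole generating series of traces equals a Rankin--Cohen bracket of a mock modular form and a binary theta series. We also treat arbitrary meromorphic cusp forms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Kohnen and Zagier \cite{KZ} discovered rationality properties of the cycle integrals of the cusp forms attached to indefinite binary quadratic forms. Let $k\ge2$ be even. Applied to a class $\A$ of primitive positive definite forms of discriminant $d<0$, the construction of these cusp forms yields the meromorphic modular form
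\[
f_{k,\A}(z)\coloneqq\frac{|d|^{\frac{k+1}2}}{\pi}\sum_{Q\in\A}Q(z,1)^{-k}
\]
of weight $2k$ for $\Gamma=\mathrm{PSL}_2(\Z)$. Its poles form the orbit of a CM point $z_\A$. We study the traces
\[
\tr_{f_{k,\A}}(D)\coloneqq\sum_{Q\in\mathcal Q_D/\Gamma}\int_{\Gamma_Q\backslash C_Q}f_{k,\A}(z)Q(z,1)^{k-1}dz ,
\]
where $\mathcal Q_D$ is the set of integral forms of discriminant $D>0$ and $C_Q$ is the geodesic of $Q$. If $C_Q$ meets a pole, the integral is a Cauchy principal value.

Let $L'$ be the lattice of integral forms $[a,b,c]$ with $q([a,b,c])=ac-\frac{b^2}4$. It is dual to the sublattice $L$ on which $b$ is even. The point $z_\A$ determines a positive definite sublattice $P\subset L$ of rank one, with orthogonal complement $N$. Write $\Theta_P$ and $\Theta_{N^-}$ for the theta series of $P$ and $N^-=(N,-q)$. Let $\G_P$ be a harmonic Maass form of weight $\frac32$ with $\xi\G_P=\Theta_P$. It is unique up to a weakly holomorphic form. Alfes-Neumann, Bringmann, Males, and Schwagenscheidt \cite[Theorems 1.1 and 5.1]{ABMS} proved that
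\begin{equation}\label{eq:old}
\sum_{D>0}c_f^+(-D)\tr_{f_{k,\A}}(D)=\frac{2^{k-3}|d|^{\frac12}}{\pi|\Gamma_{z_\A}|}\CT\Big\langle f^+,\big[\G_P^+,\Theta_{N^-}\big]^L_{\frac k2-1}\Big\rangle
\end{equation}
if $f$ is weakly holomorphic of weight $\frac32-k$ for the Weil representation $\rho_L$, and if $c_f^+(-D)=0$ whenever $D$ is a square or a geodesic of discriminant $D$ passes through $z_\A$. Here $+$ marks holomorphic parts, $c_f^+(-D)$ is the coefficient of $e(-D\tau/4)$ with $e(x)=e^{2\pi ix}$, and $\CT$ is the constant term. The bracket is the Rankin--Cohen bracket, and the superscript is the trace map from $P\oplus N$ to $L$.

The most restrictive assumption is that $f$ be weakly holomorphic. Its principal part must then annihilate all cusp forms of weight $k+\frac12$, so \eqref{eq:old} usually does not determine a single trace. A restriction of this kind also appears in the finite formulas of \cite{ABS,LS,AFHI}, in the dual formula of \cite{S}, and in the Hilbert modular analogue \cite{ADKS}. We remove it, together with the other two assumptions.

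\begin{theorem}\label{thm:A}
For every even $k\ge2$ and every class $\A$ one can choose $\G_P$ such that \eqref{eq:old} holds for all harmonic Maass forms $f\in H_{\frac32-k,L}$. If $f$ is weakly holomorphic, then \eqref{eq:old} holds for every choice of $\G_P$.
\end{theorem}

Harmonic Maass forms of negative weight have arbitrary principal parts. Hence Theorem~\ref{thm:A} writes each $\tr_{f_{k,\A}}(D)$ as a finite sum of products of Fourier coefficients. The strongest conceivable version of \eqref{eq:old} would allow any Laurent series in place of $f^+$. This amounts to the identity
\begin{equation}\label{eq:new}
\sum_{D>0}\tr_{f_{k,\A}}(D)\,e\Big(\frac{D\tau}4\Big)\e_D=\frac{2^{k-3}|d|^{\frac12}}{\pi|\Gamma_{z_\A}|}\big[\G_P^+,\Theta_{N^-}\big]^L_{\frac k2-1},
\end{equation}
where $\e_D\in\C[L'/L]$ is the basis vector indexed by $D$ modulo $2$. It is usually true, but not always.

\begin{theorem}\label{thm:B}
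Let $k\ge2$ be even.
\begin{enumerate}
\item If $\A$ contains no form $[a,0,c]$, then \eqref{eq:new} holds for a suitable $\G_P$.
\item If $\A$ contains a form $[a,0,c]$, then \eqref{eq:new} holds for a suitable $\G_P$ if $4\le k\le\frac{|d|}2+2$. It holds for no $\G_P$ if $k=2$, or if $d=-4$ and $k\ge6$.
\end{enumerate}
\end{theorem}

We do not decide \eqref{eq:new} for the classes $[a,0,c]$ with $4<|d|<2k-4$. There are finitely many of these for each $k$, and Theorem~\ref{thm:A} applies to them. In both theorems $\G_P$ depends on $k$ and $\A$. Single traces are not expected to be rational in general, so the same goes for the coefficients of $\pi^{-1}|d|^{1/2}\G_P^+$.

The versions for arbitrary level and for odd $k$ are Theorems~\ref{thm:mainA} and~\ref{thm:mainB}. Theorem~\ref{thm:mainC} replaces $f_{k,\A}$ by any meromorphic cusp form of weight $2k\ge2$, with poles of any order. It extends \eqref{eq:new} to all such forms with poles at CM points. For weakly holomorphic $f$ it extends \eqref{eq:old} to forms with poles at arbitrary points.

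\begin{example}
Let $k=6$ and let $\A$ be the class of $[1,1,1]$. Applying the operator $V_3$ of \cite{EZ} to Zagier's Eisenstein series \cite{Z75} gives a choice of $\G_P^+$ with coefficients $-\frac{4\pi}{\sqrt3}(H(j)+3H(j/9))$, where $H$ is the Hurwitz class number. For this choice the two sides of \eqref{eq:new} differ by an element of the one-dimensional space of cusp forms of weight $\frac{13}2$.

Let $b(j)$ be the coefficient of discriminant $-j$ of the weak Jacobi form $\phi_{-2,1}E_{4,2}$ of weight $2$ and index $3$. Thus $b(j)=1,-2,14,34,-22,-52$ for $j=-1,0,3,8,11,12$. The bracket of the corresponding weight $\frac32$ form with $\Theta_{N^-}$ is a non-zero cusp form. Hence, for all discriminants $D>0$,
\[
\tr_{f_{6,\A}}(D)=-\frac2{27}\sum_{\substack{\lambda\in\Z[e(1/3)]\\ j=3D-4|\lambda|^2}}\big(j^2-20j|\lambda|^2+30|\lambda|^4\big)\big(H(j)+3H(j/9)+\gamma b(j)\big),
\]
with the single constant $\gamma=-\frac1{288}(2+9\tr_{f_{6,\A}}(1))\approx-0.0086332$. For $D=5$ and $D=8$, nine times the trace is $-156-34560\gamma\approx142.36$ and $1008+69120\gamma\approx411.27$. This agrees with the numerical integrals in \cite[Section 1]{LS}.
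\end{example}

The proofs have three steps. First we complete the generating series of traces to a modular object. In level one this was done with the Shintani lift in \cite{ABS}, and for differentials of the third kind in \cite{BFIL}. We adapt their use of Stokes' theorem so that the completion depends only on residues. For this we use indefinite theta series with harmonic polynomials, in the style of \cite{Zw,RZ}.

Secondly, at a CM point we identify the correction term with the non-holomorphic part of a bracket. This replaces the evaluation of theta lifts in \cite{ABMS}, which goes back to \cite{BEY}. It follows that the two sides of \eqref{eq:new} always differ by a weakly holomorphic form.

The third step is the main new ingredient. We absorb this difference into $\G_P$ by studying the image of the map $g\mapsto[g,\Theta_{N^-}]^L_n$ on weakly holomorphic forms. By Serre duality this map is onto if every formal Laurent series whose bracket with $\Theta_{N^-}$ is modular is itself modular. We prove the latter by viewing the bracket as an overdetermined system of differential equations. A related question about scalar-valued holomorphic functions was studied by Choie and Lee \cite{CL}.

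Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:completion} contains the first two steps and Section~\ref{sec:image} the third. The general theorems are stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $k\ge1$ is any integer unless stated otherwise. We write $v=\operatorname{Im}\tau$ and $\partial=\frac1{2\pi i}\frac{\partial}{\partial\tau}$.

\subsection{Harmonic Maass forms}
For an even lattice $K$ let $\rho_K$ be the Weil representation of $\mathrm{Mp}_2(\Z)=\langle S,T\rangle$ on $\C[K'/K]$, and let $K^-=(K,-q)$. For $X\in K'$ we write $\e_X$ for the basis vector of its class and $u_X$ for the corresponding component of a vector $u$. The pairing $\langle\cdot,\cdot\rangle$ is the bilinear form for which this basis is orthonormal.

Let $M^!_{\kappa,K}$ be the space of weakly holomorphic forms of weight $\kappa$ for $\rho_K$. Let $H_{\kappa,K}$ be the space of harmonic Maass forms $f=f^++f^-$ for which $\xi f=2iv^\kappa\overline{\partial f/\partial\bar\tau}$ is a cusp form. The forms called $\G$ may have a non-cuspidal image under $\xi$. Every holomorphic modular form is the $\xi$-image of a harmonic Maass form in this wider sense \cite[Theorem 3.7]{BF}.

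We regularise Petersson products by truncating the fundamental domain. The proof of \cite[Proposition 3.5]{BF} gives
\begin{equation}\label{eq:BF}
(g,\xi f)^{\reg}=\CT\langle f^+,g\rangle\qquad\big(f\in H_{\kappa,K},\ g\in M^!_{2-\kappa,K^-}\big).
\end{equation}
A \emph{formal series of type} $(\kappa,K)$ is a formal Fourier series with exponents bounded below which is invariant under $T$ and $S^2$ in weight $\kappa$ for $\rho_K$.

\begin{lemma}\label{lem:dual}
A formal series $u$ of type $(\kappa,K)$ lies in $M^!_{\kappa,K}$ if and only if the functional $\CT\langle u,\cdot\rangle$ vanishes on $M^!_{2-\kappa,K^-}$. Every linear functional on $M^!_{2-\kappa,K^-}$ arises from such a series.
\end{lemma}

\begin{proof}
For power series $u$ the first claim is Borcherds' form of Serre duality \cite[Theorem 3.1]{B}. The general case follows on multiplying $u$ by a power of $\eta^{24}$. By the valence formula, a form in $M^!_{2-\kappa,K^-}$ is determined by its coefficients of index below a fixed bound. This embeds $M^!_{2-\kappa,K^-}$ in a space of Fourier polynomials, and every functional extends to that space. The second claim follows.
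\end{proof}

\subsection{A quadratic space and its cycle integrals}
Fix a positive integer $M$. Let $V$ be the space of rational forms $X=[a,b,c]$ with $q(X)=\frac{4ac-b^2}{4M}$. For $z=x+iy\in\HH$ put $X(z)=az^2+bz+c$ and
\[
t_z(X)=\frac{a|z|^2+bx+c}{2\sqrt My},\qquad\zeta_z(X)=\frac{X(z)}{2\sqrt My},\qquad s_z(X)=\sgn t_z(X),
\]
where $\sgn0=0$. Then $(t_z,\zeta_z)$ identifies $V\otimes\R$ with $\R\times\C$, and $q=t_z^2-|\zeta_z|^2$. If $q(X)\ge0$, then $s_z(X)$ does not depend on $z$. If $q(X)<0$, then $C_X=\{z:t_z(X)=0\}$ is a geodesic. We give it the usual orientation, for which $t_z(X)<0$ on its left.

Let $L\subset V$ be any even lattice of full rank. Let $\Gamma$ have finite index in the group of elements of $\mathrm{PSL}_2(\R)$ which preserve $L$ and act trivially on $L'/L$. The standard example for $\Gamma_0(M)$ is
\[
L_M=\{[a,b,c]\in\Z^3:M\mid a,\ 2M\mid b\},\qquad L_M'=\{[a,b,c]\in\Z^3:M\mid a\}.
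\]

A \emph{meromorphic cusp form} $F$ of weight $2k$ for $\Gamma$ is a meromorphic modular form which is holomorphic and vanishes at the cusps. We define its traces by
\[
\T_F(\tau)=\sum_{\mu,m}\tr_F(\mu,m)e(m\tau)\e_\mu\coloneqq\sum_{\substack{X\in\Gamma\backslash L'\\q(X)<0}}\bigg(\int_{\Gamma_X\backslash C_X}F(z)X(z)^{k-1}dz\bigg)e(-q(X)\tau)\e_X .
\]
At a pole on $C_X$ we average the integrals along small detours to the left and to the right, as in \cite{ABS}.

Let $X_0\in L'$ be positive definite, with root $z_\A\in\HH$. Put $\A=\Gamma X_0$ and $d=-4Mq(X_0)$. For $k\ge2$ the series $f_{k,\A}=\pi^{-1}|d|^{(k+1)/2}\sum_{X\in\A}X(z)^{-k}$ is a meromorphic cusp form. We set
\[
C_\A\coloneqq-\frac{2^{k-1}M^{\frac{k-1}2}|d|^{\frac12}}{|\Gamma_{z_\A}|}.
\]

\subsection{Theta functions}\label{sec:theta}
Let $\Delta=\frac{\partial^2}{\partial t^2}-\Delta_\zeta$, where $\Delta_\zeta$ is the Euclidean Laplacian of the $\zeta$-plane. This operator does not depend on $z$. Let $\mathcal E$ be the Euler operator. Suppose that $\phi(X)e^{2\pi q(X)}$ is a Schwartz function and that
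\begin{equation}\label{eq:vig}
\Big(\mathcal E+\frac{\Delta}{8\pi}\Big)\phi=(k-1)\phi .
\end{equation}
Vign\'eras' theorem \cite{V} states that $v^{\frac{1-k}2}\sum_{X\in L'}\phi(\sqrt vX)e(-q(X)\tau)\e_X$ then transforms with weight $k+\frac12$ for $\rho_{L^-}$. The choice $\phi=X(z)^ke^{-4\pi t_z^2}$ gives the Shintani theta function $\Theta_{\rm Sh}(\tau,z)$.

Let $\mathcal P$ be the space of homogeneous polynomials of degree $k-1$ with $\Delta p=0$. It has dimension $2k-1$ and contains $\chi_z(X)\coloneqq X(z)^{k-1}$. We write $\psi_v=\exp(\frac{\Delta}{16\pi v})\psi$. This means convolution with $2\sqrt ve^{-4\pi vt^2}$ in the variable $t$, and a terminating series in $\zeta$. For $p\in\mathcal P$ define
\[
E_{p,z}\coloneqq(ps_z)_v,\qquad\beta_{p,z}\coloneqq E_{p,z}-ps_z,\qquad\Theta^-_{p,z}(\tau)\coloneqq\sum_{X\in L'}\beta_{p,z}(X)e(-q(X)\tau)\e_X .
\]
Since $p_v=p$, the function $E_{p,z}$ is $p\erf(2\sqrt{\pi v}\,t_z)$ plus a polynomial times $e^{-4\pi vt_z^2}$. The second term is absent for $p=\chi_z$. Thus the terms of $\Theta^-_{p,z}$ are bounded by a polynomial times $e^{-2\pi v(t_z^2+|\zeta_z|^2)}$.

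As $ps_z$ is homogeneous and $[\mathcal E,\Delta]=-2\Delta$, we have $E_{p,z}(X)=v^{\frac{1-k}2}\phi(\sqrt vX)$ for a smooth solution $\phi$ of \eqref{eq:vig}. If $s_z(X)\ne s_w(X)$, then $t_{z'}(X)=0$ for some $z'$ between $z$ and $w$. So $-q$ is bounded below by a positive definite form on the support of $s_z-s_w$. Hence Vign\'eras' theorem applies to
\[
\Theta_p^{z,w}(\tau)\coloneqq\sum_{X\in L'}\big(E_{p,z}(X)-E_{p,w}(X)\big)e(-q(X)\tau)\e_X ,
\]
and this series converges locally uniformly in all its parameters.

\subsection{Rankin--Cohen brackets at a CM point}\label{sec:RC}
For smooth functions $g,h$ of weights $\kappa,\kappa'$ put
\[
[g,h]_n=\sum_{r+s=n}(-1)^r\binom{\kappa+n-1}{s}\binom{\kappa'+n-1}{r}\partial^rg\otimes\partial^sh .
\]
The bracket does not change if the powers of $\partial$ are replaced by iterates of the raising operators $\partial_\kappa=\partial-\frac\kappa{4\pi v}$. In particular it commutes with the slash operators. See \cite[Section 5.2]{Z123}; the computation there does not use holomorphy.

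Let $\varrho$ be a CM point, that is, the root of a positive definite form in $V$. Let $P$ and $N$ be the intersections of $L$ with the line through this form and with its orthogonal complement. For $X\in L'$ let $X_P\in P'$ be its projection to the line. We abbreviate $t=t_\varrho$, $\zeta=\zeta_\varrho$, and $\nu=|\zeta|^2$. For $|\ell|\le k-1$ write
\[
k-1-|\ell|=2n+\delta,\qquad\delta\in\{0,1\}.
\]
Let $\zeta^{(\ell)}$ be $\zeta^\ell$ for $\ell\ge0$ and $\bar\zeta^{|\ell|}$ for $\ell<0$, and set
\[
p_{\varrho,\ell}\coloneqq t^\delta\zeta^{(\ell)}\sum_{r+s=n}\binom{n+\delta-\frac12}{s}\binom{n+|\ell|}{r}t^{2r}\nu^s .
\]
We have $(t^{\delta+2r})''=4r(r+\delta-\frac12)t^{\delta+2r-2}$ and $\Delta_\zeta(\zeta^{(\ell)}\nu^s)=4s(s+|\ell|)\zeta^{(\ell)}\nu^{s-1}$. Hence these $2k-1$ polynomials are harmonic, and they form a basis of $\mathcal P$.

The series $\Theta_{N^-,\ell}=\sum_{Y\in N'}\zeta^{(\ell)}(Y)e(\nu(Y)\tau)\e_Y$ has weight $1+|\ell|$. For $g$ of weight $\delta+\frac12$ for $\rho_{P^-}$, the function
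\[
B_{\varrho,\ell}(g)\coloneqq[g,\Theta_{N^-,\ell}]_n^L=\sum_{X\in L'/P}\big[g_{X_P},\zeta^{(\ell)}(X)e(\nu(X)\tau)\big]_n\,\e_X
\]
has weight $k+\frac12$ for $\rho_{L^-}$. Finally, $\G_{\varrho,0}$ and $\G_{\varrho,1}$ denote any harmonic Maass forms of weights $\frac12$ and $\frac32$ for $\rho_{P^-}$ with
\[
\xi\G_{\varrho,0}=2\sum_{X\in P'}t(X)e(q(X)\tau)\e_X,\qquad\xi\G_{\varrho,1}=-\frac1{4\pi}\Theta_P .
\]
The form $\G_P$ of the introduction is $-4\pi\G_{z_\A,1}$.

\section{Completion of the generating series of traces}\label{sec:completion}

For a meromorphic cusp form $F$ and $\varrho\in\HH$ we define $p_{F,\varrho}\in\mathcal P$ by
\[
p_{F,\varrho}(X)\coloneqq-\frac{\pi i}{|\Gamma_\varrho|}\Res_{z=\varrho}\big(F(z)X(z)^{k-1}\big).
\]

\begin{theorem}\label{thm:completion}
The series $\T_F$ converges on $\HH$, and
\[
\widehat\T_F\coloneqq\T_F+\sum_{\varrho\in\Gamma\backslash\HH}\Theta^-_{p_{F,\varrho},\varrho}
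\]
transforms with weight $k+\frac12$ for $\rho_{L^-}$.
\end{theorem}

\begin{proof}
Passing to a subgroup multiplies both summands by the index, so we may assume that $\Gamma$ is torsion-free. Remove small disjoint discs $U_\varrho$ around the poles from $\Gamma\backslash\HH$, and call the remainder $\Sigma$. Consider the $\Gamma$-invariant differential
\[
\omega=F(z)\Theta^-_{\chi_z,z}(\tau)\,dz,\qquad\text{where}\quad\beta_{\chi_z,z}=\chi_z\big(\erf(2\sqrt{\pi v}\,t_z)-s_z\big).
\]
We argue with one Fourier coefficient in $\operatorname{Re}\tau$ at a time. Such a coefficient is smooth apart from jumps along finitely many geodesics in $\Gamma\backslash\HH$. Since $\frac{\partial}{\partial\bar z}t_z(X)=-\frac{iX(z)}{4\sqrt My^2}$, away from these geodesics $d\omega$ agrees with a constant multiple $\Omega$ of $F(z)\Theta_{\rm Sh}(\tau,z)y^{-2}d\bar z\wedge dz$.

At the cusps the theta series grow at most polynomially, while $F$ decays exponentially. Stokes' theorem therefore gives
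\[
\int_\Sigma\Omega=2\T_F^{\Sigma}-\sum_\varrho\oint_{\partial U_\varrho}\omega ,
\]
where $\T_F^\Sigma$ is formed with the parts of the geodesics that lie in $\Sigma$. On $\partial U_\varrho$ we write
\[
\beta_{\chi_z,z}=(E_{\chi_z,z}-E_{\chi_z,\varrho})+\beta_{\chi_z,\varrho}+\chi_z(s_\varrho-s_z).
\]
As $\beta_{p,\varrho}$ is linear in $p$, the middle term contributes $-2\Theta^-_{p_{F,\varrho},\varrho}$ to $\oint\omega$.

The last term matters only if $C_X$ meets $U_\varrho$. If $\varrho\notin C_X$, then $-\oint F\chi_z(s_\varrho-s_z)dz$ is twice the integral of $F\chi_z\,dz$ over the arc of $\partial U_\varrho$ which $C_X$ separates from $\varrho$, oriented like $C_X$. By Cauchy's theorem this is twice the integral over $C_X\cap U_\varrho$. If $\varrho\in C_X$, it is the sum of the integrals over the two detours. So the last term turns $2\T_F^\Sigma$ into $2\T_F$. Altogether
\[
2\widehat\T_F=\int_\Sigma\Omega+\sum_\varrho\oint_{\partial U_\varrho}F(z)\Theta^{z,\varrho}_{\chi_z}(\tau)\,dz
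\]
as Fourier series. By Section~\ref{sec:theta} the right-hand side is smooth and has the stated transformation law.
\end{proof}

\begin{lemma}\label{lem:bracket}
At a CM point $\varrho$ we have $\Theta^-_{p_{\varrho,\ell},\varrho}=B_{\varrho,\ell}(\G^-_{\varrho,\delta})$.
\end{lemma}

\begin{proof}
Let $\psi=t^\delta\sgn t$. The $v$-derivative of $\psi_v$ is $2tv^{-1/2}e^{-4\pi vt^2}$ for $\delta=0$ and $-\frac1{4\pi}v^{-3/2}e^{-4\pi vt^2}$ for $\delta=1$. Also $\psi_v\to\psi$ as $v\to\infty$. Comparing with $\xi\G_{\varrho,\delta}$, we find
\[
\G^-_{\varrho,\delta}=\sum_{X\in P'}(\psi_v-\psi)(t(X))\,e(-q(X)\tau)\e_X .
\]
Let $\varphi(t)$ and the polynomial $\varphi'(\zeta)$ be positively homogeneous of degree $j$. The rule $e^{a\,d^2/dx^2}x=(x+2a\frac d{dx})e^{a\,d^2/dx^2}$ and Euler's relation give
\[
\partial_{j+\frac12}\big(\varphi_ve(-t^2\tau)\big)=(-t^2\varphi)_ve(-t^2\tau),\qquad\partial_{j+1}\big(\varphi'_ve(\nu\tau)\big)=(\nu\varphi')_ve(\nu\tau).
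\]
Computing the bracket with raising operators, we obtain
\[
\big[\psi_ve(-t^2\tau),\zeta^{(\ell)}e(\nu\tau)\big]_n=E_{p_{\varrho,\ell},\varrho}\,e(-q\tau).
\]
Computing it with $\partial$, we obtain $[\psi e(-t^2\tau),\zeta^{(\ell)}e(\nu\tau)]_n=p_{\varrho,\ell}s_\varrho\,e(-q\tau)$. Now subtract and sum over $L'$.
\end{proof}

Let $k\ge2$ and $F=f_{k,\A}$. The polynomial $p_{F,z_\A}$ is invariant under rotations of $\zeta$, so it is a multiple of $p_{z_\A,0}$. At $X_0$ these two polynomials take the values $-|d|^{k/2}/|\Gamma_{z_\A}|$ and $(|d|/4M)^{(k-1)/2}$. Thus $p_{F,z_\A}=C_\A p_{z_\A,0}$. Put $B=B_{z_\A,0}$ and $\G=\G_{z_\A,\delta}$. Theorem~\ref{thm:completion} and Lemma~\ref{lem:bracket} show that
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\T_{f_{k,\A}}-C_\A B(\G^+)=\widehat\T_{f_{k,\A}}-C_\A B(\G)\in M^!_{k+\frac12,L^-}.
\end{equation}
The next result says that the holomorphic projection of the completion vanishes. Holomorphic projections of such brackets were studied by Mertens \cite{Me}.

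\begin{proposition}\label{prop:orth}
For $k\ge2$ the function $\widehat\T_{f_{k,\A}}$ is orthogonal to all cusp forms.
\end{proposition}

\begin{proof}
Write $\varrho=z_\A$ and $p=C_\A p_{\varrho,0}$. For real $X$ with $m=-q(X)>0$ put
\[
I(X)=\frac{|d|^{\frac{k+1}2}}{\pi|\Gamma_\varrho|}\int_{C_X}\frac{X(z)^{k-1}}{X_0(z)^k}dz,\qquad K(X)=\frac{(4\pi m)^{k-\frac12}}{\Gamma(k-\frac12)}\int_0^\infty\beta_{p,\varrho}(X)e^{-4\pi mv}v^{k-\frac32}dv .
\]
Both functions are homogeneous of degree $k-1$ and invariant under rotations of $\zeta$. We restrict them to $m=1$, where they depend only on $t\in\R$.

Let $t\neq0$. An element of $\mathrm{PSL}_2(\R)$ moves $X(z)$ to $2\sqrt Mz$ and $X_0(z)$ to $\frac12\sqrt{|d|}\,(\sqrt{1+t^2}(z^2+1)-2tz)$. Substituting $z=ie^\theta$ and then shifting $\theta$ by $\pm\frac{\pi i}2$, we get
\begin{equation}\label{eq:heine}
I=-\frac{C_\A}\pi\int_\R\big(i\sqrt{1+t^2}\sinh\theta-t\big)^{-k}d\theta=-\frac{C_\A}{\pi}(-\sgn t)^k\Lambda_k(|t|),
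\end{equation}
where $\Lambda_k(t)=\int_\R(t+\sqrt{1+t^2}\cosh\theta)^{-k}d\theta$. The first integrand is bounded by $(|t|\cosh\theta)^{-k}$. The bound for $\beta_{p,\varrho}$ likewise shows that the integral $K$, taken absolutely, is $O(|t|^{-k})$ as $|t|\to\infty$.

For fixed $m$, each value $t$ in the discrete group $t(L')$ is taken by $O((1+|t|)^\varepsilon)$ vectors with $q(X)=-m$. We may therefore unfold:
\begin{equation}\label{eq:unfold}
\tr_{f_{k,\A}}(\mu,m)=\sum_{X\in L+\mu,\ q(X)=-m}I(X).
\end{equation}
Moreover $\widehat\T_{f_{k,\A}}=O(v^{-1/2})$ as $v\to\infty$. So its product with the Poincar\'e series of weight $k+\frac12>2$ and index $(\mu,m)$ also unfolds. It is a multiple of the sum of $I(X)+K(X)$ over the same vectors. It suffices to prove that $I+K=0$.

Let $\Box=\frac d{dt}(1+t^2)\frac d{dt}$. In polar coordinates $rX$ with $q(X)=-1$ we have $\Delta=r^{-2}\Box-\frac{\partial^2}{\partial r^2}-\frac2r\frac\partial{\partial r}$ on rotation invariant functions. Hence $p$ solves
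\begin{equation}\label{eq:legendre}
\Box w=k(k-1)w .
\end{equation}
So does $\Lambda_k$, which by Heine's integral is a multiple of the Legendre function $Q_{k-1}(it)$. Next, $K+ps_\varrho$ is a constant multiple of the smooth function $\int_0^\infty\phi(rX)e^{-4\pi r^2}r^{k-1}dr$, where $\phi$ is $E_{p,\varrho}$ at $v=1$. Equation \eqref{eq:vig} reads
\[
\Box\phi=r^2\phi_{rr}+2r\phi_r+8\pi r^2\big((k-1)\phi-r\phi_r\big),
\]
and integration by parts shows that $K+ps_\varrho$ solves \eqref{eq:legendre}.

By the residue theorem, $I-ps_\varrho$ is the average of the two integrals obtained by leading $C_X$ to the left and to the right of $\varrho$. This includes the case $t=0$, and shows that $I-ps_\varrho$ is smooth. Thus $I+K$ is a smooth solution of \eqref{eq:legendre} on $\R$ which tends to $0$ at $\pm\infty$. Since $k(k-1)>0$, the maximum principle forces it to vanish.
\end{proof}

\section{The image of the Rankin--Cohen bracket}\label{sec:image}

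Fix a CM point $\varrho$ and write $k-1=2n+\delta$. We study
\[
B=B_{\varrho,0}\colon M^!_{\delta+\frac12,P^-}\longrightarrow M^!_{k+\frac12,L^-}.
\]
Put
\[
J(\alpha,y)\coloneqq\sum_{j=0}^na_j\alpha^{n-j}y^j,\qquad a_j\coloneqq\binom nj\binom{n+\delta-\frac12+j}{j}>0 .
\]
By Vandermonde's identity, $[e(x\tau),e(y\tau)]_n=J(-x-y,y)e((x+y)\tau)$ in weights $\delta+\frac12$ and $1$. Hence $\CT\langle u,Bg\rangle=\CT\langle B^*u,g\rangle$, where
\[
(B^*u)_\lambda\coloneqq\sum_{X\in L',\ X_P=\lambda}e(\nu(X)\tau)\,J(\partial,\nu(X))u_X\qquad(\lambda\in P').
\]
In weights $\frac32-k$ and $1$ we have $[e(\alpha\tau),e(y\tau)]_n=(-1)^nJ(\alpha,y)e((\alpha+y)\tau)$. So $B^*$ is again a bracket with $\Theta_{N^-}$. It intertwines the slash operators of weight $\frac32-k$ for $\rho_L$ and of weight $\frac32-\delta$ for $\rho_P$.

The coefficient of $\partial^n$ in $B^*$ is the matrix $\vartheta(\tau)$ given by
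\[
(\vartheta(\tau)w)_\lambda=\sum_{X_P=\lambda}e(\nu(X)\tau)w_X\qquad(w\in\C[L'/L]).
\]
This is the theta contraction used by Ma \cite{Ma}. The modularity of $\Theta_{N^-}$ implies
\begin{equation}\label{eq:ker}
\ker\vartheta(\gamma\tau)=\rho_L(\gamma)\ker\vartheta(\tau)\qquad(\gamma\in\mathrm{Mp}_2(\Z)).
\end{equation}

\subsection{Orthogonality to cusp forms}

\begin{proposition}\label{prop:choice}
Let $k\ge2$. One can choose $\G=\G_{\varrho,\delta}$ such that $(B\G,\xi f)^{\reg}=0$ for all $f\in H_{\frac32-k,L}$.
\end{proposition}

\begin{proof}
Start with any $\G$. The product exists by \eqref{eq:Phi}. We may add to $\G$ any weakly holomorphic $g$, and the space of cusp forms has finite dimension. So it suffices to show that if $(Bg,\xi f)^{\reg}=0$ for all $g$, then $(B\G,\xi f)^{\reg}=0$.

By \eqref{eq:BF} and Lemma~\ref{lem:dual}, the assumption says that $B^*f^+$ is modular. Hence $r=f^+|S-f^+=f^--f^-|S$ satisfies $B^*r=0$. Writing $f^-$ as an Eichler integral shows that $r$ is a constant multiple of
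\[
\int_0^{i\infty}\overline{(\xi f)(-\bar w)}\,(-i(w+\tau))^{k-\frac32}dw,
\]
which is holomorphic near $\tau=1$. Choose $\gamma$ with $\gamma\tau=1-\frac1\tau$ and put $\tilde r=r|\gamma$. For large $|\tau|$ this is $\tau^{k-3/2}$ times a convergent power series in $\frac1\tau$. For every $\lambda\in P'$ we have
\[
\sum_{y\ge0}e(y\tau)J(\partial,y)r_{\lambda,y}=0,\qquad r_{\lambda,y}\coloneqq\sum_{X_P=\lambda,\ \nu(X)=y}\tilde r_X .
\]

If $r_{\lambda,y}\ne0$, then $J(\partial,y)r_{\lambda,y}$ is asymptotic to a non-zero multiple of a power of $\tau$. For $y>0$ this holds because $J(0,y)\ne0$. For $y=0$ it holds because the exponents of $\tau$ are not integers. The term with the smallest such $y$ would dominate the sum as $\tau\to i\infty$. Therefore all $r_{\lambda,y}$ vanish, and $\tilde r$ takes values in $W=\bigcap_\tau\ker\vartheta(\tau)$.

By \eqref{eq:ker} the space $W$ is $\rho_L$-invariant, so $r$ takes values in $W$ too. Let $f_1$ be the projection of $f$ to the Hermitian complement of $W$. Then $f_1^+$ is invariant under $S$ and $T$. Hence $f_1^-$ is a harmonic Maass form without holomorphic part, and \eqref{eq:BF} with $g=\xi f_1$ gives $\xi f_1=0$. Thus $\overline{\xi f}$ takes values in $W$. For $w\in W$ we have
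\[
\langle B\G,w\rangle=\sum_{\lambda\in P'/P}[\G_\lambda,(\vartheta w)_\lambda]_n=0.
\]
So the integrand of $(B\G,\xi f)^{\reg}$ vanishes identically.
\end{proof}

\subsection{A criterion for surjectivity}
By Lemma~\ref{lem:dual}, the map $B$ is onto if the following holds:
\begin{equation}\label{eq:converse}
\text{every formal series $u$ of type $(\tfrac32-k,L)$ with $B^*u\in M^!_{\frac32-\delta,P}$ lies in $M^!_{\frac32-k,L}$.}
\end{equation}
Let $N^\#=L'\cap(N\otimes\Q)$. The vectors of $L'$ with the same projection to $P'$ as $X$ form the set $X+N^\#$. We call $X\in L'$ \emph{minimal} if $\nu(X+Y)\ge\nu(X)$ for all $Y\in N^\#$, with strict inequality for $Y\notin N$. We call $X$ \emph{dominant} if
\[
\sum_{0\ne Y\in N^\#}e^{-\pi\sqrt3\,(\nu(X+Y)-\nu(X))}<1 .
\]
Dominant vectors are minimal.

\begin{proposition}\label{prop:criterion}
Suppose that every class $\mu\in L'/L$ contains a dominant vector. Suppose also that for every $\mu$ and every $\alpha\in\C$ there is a minimal $X\in\mu$ with $J(\alpha,\nu(X))\ne0$. Then $B$ is onto.
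\end{proposition}

\begin{proof}
We verify \eqref{eq:converse}. Let $g=B^*u$. Choose a dominant $X$ in each class and multiply the equation $(B^*u)_{X_P}=g_{X_P}$ by $e(-\nu(X)\tau)$. This gives a square linear system of order $n$ in $\partial$. For suitable $h$ its coefficients are convergent power series in $x=e(\tau/h)$.

The leading coefficient is $1+R(\tau)$, where $R$ vanishes at $x=0$. By dominance the absolute row sums of $R$ are less than $1$ for $v\ge\frac{\sqrt3}2$, so $1+R$ is invertible there. In particular $x=0$ is a singularity of the first kind. At such a point formal Laurent solutions converge, and all solutions have moderate growth \cite[Chapter 4]{CoL}. Hence $u$ converges for large $v$.

We have seen that $\vartheta(\tau)$ is injective on the standard fundamental domain. By \eqref{eq:ker} it is injective on all of $\HH$. So every point of $\HH$ lies in a disc on which some square subsystem of $B^*u=g$ has invertible leading coefficient. A solution of the full system on part of this disc extends to the disc as a solution of the subsystem. It satisfies the other equations by the identity theorem. Thus $u$ continues along every path, and hence to a holomorphic solution on $\HH$.

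Let $U$ be the space of holomorphic solutions of $B^*w=0$ on $\HH$. It has finite dimension and is stable under $\mathrm{Mp}_2(\Z)$. If $U\neq0$, it contains an eigenvector $w$ of $T$. By moderate growth, after enlarging $h$,
\[
w=\sum_{j\ge0}w^{(j)}e\big((\alpha+\tfrac jh)\tau\big),\qquad\alpha\in\C,\quad w^{(0)}\ne0 .
\]
Choose $\mu$ with $w^{(0)}_\mu\ne0$. For minimal $X\in\mu$, the coefficient of $e((\alpha+\nu(X))\tau)$ in $(B^*w)_{X_P}$ is a positive multiple of $J(\alpha,\nu(X))w^{(0)}_\mu$. This contradicts the hypothesis, so $U=0$. Since $u|\gamma-u\in U$ for all $\gamma$, the series $u$ is modular.
\end{proof}

\begin{lemma}\label{lem:dominant}
Let $X\in L'$ satisfy $\nu(X)\le\frac14$. Suppose that $\nu(Y)\ge1$ and $4\nu(X+Y)-4\nu(X)\in\Z_{\ge3}$ for all non-zero $Y\in N^\#$. Then $X$ is dominant.
\end{lemma}

\begin{proof}
The points $\zeta(X+Y)$ have mutual distances at least $1$. So at most $(\sqrt{j+1}+1)^2\le2j+4$ of them satisfy $4\nu(X+Y)\le j+1$. Finally $\sum_{j\ge3}(2j+4)e^{-\pi\sqrt3j/4}<0.3$.
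\end{proof}

For $\delta=1$ the polynomial $J$ is a transformed Legendre polynomial. We need the following weak form of Wahab's description \cite{W} of its $2$-adic Newton polygon.

\begin{lemma}\label{lem:2adic}
Let $k$ be even and write $J(\alpha,y)=\prod_{i=1}^n(\alpha+z_iy)$ over $\overline\Q_2$. Then $-2<\ord_2z_i\le-1$. If $y,y'$ are positive rationals with $\ord_2y\neq\ord_2y'$, then $J(\cdot,y)$ and $J(\cdot,y')$ are coprime.
\end{lemma}

\begin{proof}
The number $a_j$ is $\binom nj(2^jj!)^{-1}$ times an odd integer. Hence $\ord_2a_j>-2j$ and $\ord_2(a_{n-j}/a_n)\ge j$ for $1\le j\le n$. These numbers are the elementary symmetric functions of the $z_i$ and of the $z_i^{-1}$, which gives both bounds. A common root would give $y/y'=z_i/z_j$, whose valuation lies in $(-1,1)$.
\end{proof}

\begin{theorem}\label{thm:onto}
There is a constant $R_k$, depending only on $k$, such that $B$ is onto in each of the following cases.
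\begin{enumerate}
\item[(a)] Every class of $L'/L$ meets $P\otimes\Q$. This holds if $L=L_M$ and $\varrho$ is the root of a form in $L_M'$ whose discriminant is prime to $2M$.
\item[(b)] The point $\varrho$ lies on no geodesic $C_Y$ with $Y\in L'$ and $0<-q(Y)<R_k$.
\item[(c)] $L=L_1$, $k$ is even, and the primitive form with root $\varrho$ is not equivalent to any $[a,0,c]$.
\item[(d)] $L=L_1$, $k$ is even, $\varrho$ is the root of a primitive form $[a,0,c]$, and $1\le n\le ac$.
\end{enumerate}
\end{theorem}

\begin{proof}
We will use that $J(\alpha,0)=\alpha^n$ and $J(\alpha,y)$ have no common root if $y>0$.

(a) In the special case mentioned, $b$ is prime to $2M$, so the form generates $L_M'/L_M\cong\Z/2M\Z$. In general, a vector of $N^\#$ pairs integrally with $L$ and trivially with $P\otimes\Q$. So it pairs integrally with $L'$, and $N^\#=N$. Each class contains a vector with $\nu=0$, which is dominant by Lemma~\ref{lem:dominant}.

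If $L=P\oplus N$, then $N'=N^\#=N$. This is impossible for an even definite lattice of rank two. So each class also contains a vector $X$ whose projection to $N'$ is not in $N$. A vector of least $\nu$ in $X+N$ is minimal and has $\nu>0$. Proposition~\ref{prop:criterion} applies.

(b) The hypothesis says that $\nu\ge R_k$ on $N^\#\setminus\{0\}$. The projection of $L$ to $N\otimes\Q$ is the dual lattice of $N^\#$. Its covering radius in the $\zeta$-plane is therefore $O(R_k^{-1/2})$, with an absolute constant. If $R_k$ is large, $\nu$ takes at least $n+1$ values in $[0,1]$ on each class $\mu$. Moreover all vectors with $\nu\le1$ are then dominant, since the points of $\zeta(N^\#)$ are at least $\sqrt{R_k}$ apart. As $J(\alpha,\cdot)$ has degree exactly $n$, Proposition~\ref{prop:criterion} applies.

(c) By (a) we may assume that the primitive form is $A=[a_0,2b_0,c_0]$, of discriminant $-4d_0$. For $d_0\le4$ there is only the principal class, so $d_0\ge5$. All forms of discriminant $1$ are equivalent to $[0,1,0]$, and $A\perp[0,1,0]$ means $b_0=0$. So $N^\#$ contains no form of discriminant $1$. As $4\nu=\disc$ on $N^\#$, we get
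\[
\nu\ge1\ \text{ on }N\setminus\{0\},\qquad\nu\ge\tfrac54\ \text{ on }N^\#\setminus N .
\]

For $X=[a,b,c]\in L'$ put $\sigma=(X,A)=ac_0+a_0c-bb_0$. Then
\[
\varphi(X)\coloneqq4d_0\nu(X)=\sigma^2+d_0\disc X
\]
is a positive definite integral form on $\Lambda=L'/\Z A$. Its discriminant is $-4d_0$, because $L'$ has Gram determinant $\frac12$ and $(A,A)=2d_0$. One of $a_0,c_0$ is odd, so $(b,\sigma)$ gives an isomorphism $\Lambda/2\Lambda\cong(\Z/2\Z)^2$. In particular $N$ maps into $2\Lambda$.

Choose a basis $X_1,X_2$ of $\Lambda$ in which $\varphi=[a_1,2b_1,c_1]$ with $0\le2b_1\le a_1\le c_1$, and put $X_3=X_1-X_2$. By reduction theory, $X_1,X_2,X_3$ minimise $\varphi$ on the three non-zero classes modulo $2\Lambda$. Thus $\nu(X_i+Y)\ge\nu(X_i)$ for $Y\in N$. Also
\[
\varphi(X_i)\le a_1+c_1-2b_1=d_0+1-\big((a_1-1)(c_1-1)-b_1(b_1-2)\big)\le d_0+1,
\]
so $4\nu(X_i)\le\frac65<\frac54$. For $Y\in N^\#\setminus N$ this gives $|\zeta(Y)|>2|\zeta(X_i)|$, and hence $\nu(X_i+Y)>\nu(X_i)$. So all three $X_i$ are minimal.

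The class $L$ contains $0$, which is dominant by Lemma~\ref{lem:dominant}. It also contains one $X_i$, which has $\nu>0$. The other class contains the remaining two $X_i$. Their values of $\sigma$, and hence of $\varphi$, have different parity, so Lemma~\ref{lem:2adic} applies to them.

It remains to find a dominant vector outside $L$. We claim that $X_1$ or $X_2$ lies outside $L$ and has $\nu\le\frac16$. If $a_1\ge2$, this follows from $a_1\le c_1\le\frac{4d_0}{3a_1}$. If $a_1=1$, then $b_1=0$, $\nu(X_1)\le\frac1{20}$, and $\nu(X_2)=\frac14$. Suppose that $X_1\in L$. Then $L$ is spanned by $A,X_1,2X_2$. The projection of $X_2$ to $N\otimes\Q$ pairs integrally with these vectors, so it is an element of $N^\#$ with $\nu=\frac14$. This is impossible, which proves the claim.

For this vector $X$ and $0\ne Y\in N^\#$ we have $|\zeta(Y)|\ge1>2|\zeta(X)|$. Hence
\[
4\nu(X+Y)-4\nu(X)=\disc(X+Y)-\disc X
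\]
is positive. It is congruent to $0$ or $3$ modulo $4$, so it is at least $3$. By Lemma~\ref{lem:dominant} the vector $X$ is dominant, and Proposition~\ref{prop:criterion} applies.

(d) Write the form as $[a_0,0,c_0]$ and put $d_0=a_0c_0$. Then $\nu([a,b,c])=\frac{b^2}4+\frac{(ac_0-a_0c)^2}{4d_0}$. For fixed $X_P$, the integer $b$ is free and $ac_0-a_0c$ runs through one class $r$ modulo $2d_0$. Every class $r$ occurs. So the rows of $\vartheta$ are
\begin{equation}\label{eq:diag}
\theta_{d_0,r}\cdot(\theta_{1,0},\theta_{1,1}),\qquad\text{where}\quad\theta_{m,r}=\sum_{j\equiv r\ (2m)}e\Big(\frac{j^2\tau}{4m}\Big).
\end{equation}
The Wronskian of $\theta_{m,0},\dots,\theta_{m,m}$ has weight $\frac12(m+1)(2m+1)$ and exact order $\frac1{24}(m+1)(2m+1)$ at the cusp. It is thus a constant times a power of $\eta$, and has no zeros in $\HH$.

By Leibniz' rule the components of $B^*u$ are $\sum_{j=0}^nV_j\partial^j\theta_{d_0,r}$, with $V_j$ independent of $r$. Put $U_i=\sum_\mu u_\mu\partial^i\theta_{1,\mu}$. In terms of the last two coefficients of $J$,
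\[
V_n=a_nU_0,\qquad V_{n-1}=a_{n-1}\partial U_0+(na_n-a_{n-1})U_1,\qquad\frac{a_{n-1}}{a_n}=\frac{2n^2}{4n+1}\neq n .
\]
Since $n\le d_0$, the Wronskian for $m=d_0$ lets us recover all $V_j$ from $B^*u$. These determine $U_0$ and $U_1$, and the Wronskian for $m=1$ then recovers $u$.

Thus $B^*$ has a left inverse which is a differential operator, and its coefficients are Laurent series converging on $\HH$. If $B^*u$ is modular, then $u$ converges on $\HH$, and $B^*(u|\gamma-u)=0$ gives $u|\gamma=u$. This is \eqref{eq:converse}.
\end{proof}

\section{Statement of the main results and the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:main}

Let $L$ and $\Gamma$ be arbitrary as in Section~\ref{sec:prelim}. In the first two theorems $k\ge2$, $k-1=2n+\delta$, and the lattices $P$ and $N$ belong to $z_\A$.

\begin{theorem}\label{thm:mainA}
For every choice of $\G=\G_{z_\A,\delta}$ and every $f\in H_{\frac32-k,L}$ we have
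\[
\sum_{\mu}\sum_{m>0}c_f^+(\mu,-m)\tr_{f_{k,\A}}(\mu,m)=C_\A\CT\big\langle f^+,[\G^+,\Theta_{N^-}]^L_n\big\rangle-C_\A\big([\G,\Theta_{N^-}]^L_n,\xi f\big)^{\reg}.
\]
There is a choice of $\G$ for which the last term vanishes for all $f$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:BF} to the form $\Phi$ in \eqref{eq:Phi} and use Proposition~\ref{prop:orth}. The second statement is Proposition~\ref{prop:choice}.
\end{proof}

\begin{remark}
For weakly holomorphic $f$ this recovers \cite[Theorem 5.1]{ABMS} without the assumptions on squares and geodesics. For odd $k$ the constant printed in the June 2020 arXiv version of that theorem has an extra factor $\pi$.
\end{remark}

\begin{theorem}\label{thm:mainB}
If $z_\A$ satisfies one of the conditions of Theorem~\ref{thm:onto}, then for a suitable $\G=\G_{z_\A,\delta}$ we have
\[
\sum_\mu\sum_{m>0}\tr_{f_{k,\A}}(\mu,m)e(m\tau)\e_\mu=C_\A\,[\G^+,\Theta_{N^-}]^L_n .
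\]
\end{theorem}

\begin{proof}
Write the form $\Phi$ in \eqref{eq:Phi} as $C_\A B(g)$ with $g$ weakly holomorphic, and replace $\G$ by $\G+g$.
\end{proof}

Now let $k\ge1$ and let $F$ be any meromorphic cusp form of weight $2k$. Let $\varrho_1,\dots,\varrho_r$ be inequivalent points whose orbits contain all poles of $F$. Given CM points $z_1,\dots,z_r$, define constants $b_{i,\ell}$ by
\[
p_{F,\varrho_i}=\sum_{|\ell|\le k-1}b_{i,\ell}\,p_{z_i,\ell}.
\]
They depend on $F$ only through its principal parts. Let $\delta(\ell)\in\{0,1\}$ be the parity of $k-1-\ell$.

\begin{theorem}\label{thm:mainC}\leavevmode
\begin{enumerate}
\item Let $f\in M^!_{\frac32-k,L}$. There are CM points $z_i$ such that $s_{z_i}(X)=s_{\varrho_i}(X)$ for all $X\in L'$ with $c_f(X,q(X))\neq0$. For all such $z_i$ and all choices of the forms $\G_{z_i,\delta}$ we have
\[
\sum_\mu\sum_{m>0}c_f(\mu,-m)\tr_F(\mu,m)=\sum_{i,\ell}b_{i,\ell}\CT\Big\langle f,B_{z_i,\ell}\big(\G^+_{z_i,\delta(\ell)}\big)\Big\rangle .
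\]
\item Suppose that all $\varrho_i$ are CM points, and take $z_i=\varrho_i$. Suppose that one of them satisfies a condition of Theorem~\ref{thm:onto}; this can always be arranged by adding one point to the list. Then there are harmonic Maass forms $\G_{i,\ell}$ with $\xi\G_{i,\ell}=b_{i,\ell}\,\xi\G_{z_i,\delta(\ell)}$ such that
\[
\T_F=\sum_{i,\ell}B_{z_i,\ell}\big(\G_{i,\ell}^+\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $p_i=p_{F,\varrho_i}$. By Theorem~\ref{thm:completion} and Section~\ref{sec:theta}, the function
\[
\widehat\T_F+\sum_i\Theta_{p_i}^{z_i,\varrho_i}-\sum_{i,\ell}b_{i,\ell}B_{z_i,\ell}(\G_{z_i,\delta(\ell)})
\]
transforms with weight $k+\frac12$. By Lemma~\ref{lem:bracket} it equals
\begin{equation}\label{eq:general}
\T_F+\sum_i\sum_{X\in L'}p_i(X)\big(s_{z_i}(X)-s_{\varrho_i}(X)\big)e(-q(X)\tau)\e_X-\sum_{i,\ell}b_{i,\ell}B_{z_i,\ell}\big(\G^+_{z_i,\delta(\ell)}\big),
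\end{equation}
so it is weakly holomorphic. In (1) we pair it with $f$. The constant term vanishes by Lemma~\ref{lem:dual}, and the middle sum does not contribute.

To find the $z_i$, note that the geodesics $C_X$ with $c_f(X,q(X))\ne0$ are locally finite. If $\varrho_i$ lies on two different ones, it is itself a CM point. If it lies on exactly one, take a nearby CM point on that geodesic; these are dense because $X^\perp$ is rational. If it lies on none, take any nearby CM point.

In (2) the middle sum in \eqref{eq:general} vanishes. By Theorem~\ref{thm:onto} the form \eqref{eq:general} equals $B_{z_i,0}(g)$ for some $i$ and some weakly holomorphic $g$. We add $g$ to $b_{i,0}\G_{z_i,\delta(0)}$. Finally, CM points satisfying condition (b) exist, since the excluded geodesics are locally finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $L=L_1$ and $\G_P=-4\pi\G$. Theorem~\ref{thm:A} follows from Theorem~\ref{thm:mainA}. The positive statements of Theorem~\ref{thm:B} follow from Theorem~\ref{thm:mainB} in cases (c) and (d). For the negative statements, \eqref{eq:heine} and \eqref{eq:unfold} give
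\begin{equation}\label{eq:trone}
\tr_{f_{k,\A}}(1)=-\frac{2^{1-k}C_\A}{\pi}\sum_{X\in\mathcal Q_1}\Lambda_k(2|t(X)|)>0 .
\end{equation}
The terms with $t(X)=0$ are covered by continuity, as $k$ is even.

Let $k=2$ and $[a,0,c]\in\A$. By \eqref{eq:diag} we have $B(\G^+)=\psi\cdot(\theta_{1,0}\e_0+\theta_{1,1}\e_1)$ for a scalar Laurent series $\psi$. If \eqref{eq:new} held, its $\e_0$-component would give $\psi=O(e(\tau))$. Its $\e_1$-component would then give $\tr_{f_{2,\A}}(1)=0$, contradicting \eqref{eq:trone}.

Now let $d=-4$ and $k\ge4$, and assume \eqref{eq:new}. Write $\G^+=\sum_jc(j)e(j\tau/4)\e_j$ with $j\equiv0,3\pmod4$. The coefficient of $e(D\tau/4)$ in $B(\G^+)$ is
\[
4^{-n}\sum_{\substack{b,r\in\Z\\b\equiv D\ (2)}}c(D-b^2-r^2)\,J(-D,b^2+r^2),
\]
and it vanishes for $D\le0$. Suppose that $c(j)=0$ for $j<-4m-1$, where $m\ge1$. Taking $D=-4m$ and $D=1-4m$ gives
\begin{align*}
J(4m,0)\,c(-4m)+2J(4m,1)\,c(-4m-1)&=0,\\
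J(4m-1,1)\,c(-4m)+2J(4m-1,2)\,c(-4m-1)&=0 .
\end{align*}
With the $z_i$ of Lemma~\ref{lem:2adic}, the determinant is twice
\[
\prod_i4m(4m-1+2z_i)-\prod_i(4m+z_i)(4m-1+z_i).
\]
The $i$-th factor of the second product has valuation $2\ord_2z_i$, and that of the first has valuation at least $3+\ord_2z_i$. So the determinant is non-zero. By descending induction $c(j)=0$ for $j<-1$, and $D=0$ then gives $c(-1)=0$.

There are no non-zero holomorphic forms of weight $\frac32$ for $\rho_{P^-}$, because there are no Jacobi forms of weight $2$ and index $1$ \cite{EZ}. Hence $\G$ is twice Zagier's Eisenstein series, and $c(0)=2H(0)=-\frac16$. We have $J(-1,1)=\binom{n+1/2}{n}$. By \eqref{eq:trone}, the case $D=1$ of \eqref{eq:new} becomes
\[
\frac{2\pi}3\binom{n+\frac12}{n}=\sum_{X\in\mathcal Q_1}\Lambda_k(2|t(X)|).
\]
This is true for $k=4$, where \eqref{eq:new} has already been proved. The left-hand side increases strictly with $k$ and the right-hand side decreases. So it is false for $k\ge6$.
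\end{proof}

\begin{remark}
In the positive cases of Theorem~\ref{thm:B}, the coefficients of $\pi^{-1}|d|^{1/2}\G_P^+$ can be taken in the $\Q$-span of $1$ and the traces. Indeed, one can start from a choice with rational coefficients \cite[Theorem 4.3]{BS}. The spaces $M^!_{\kappa,K}$ have bases with rational coefficients \cite{McG}, and $B$ is defined over $\Q$. In particular, a rational choice satisfying \eqref{eq:new} exists exactly when all the traces are rational.
\end{remark}

\end{document}
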